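\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{deff}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sca}[1]{\langle #1\rangle}
\newcommand{\beh}[1]{\|#1\|}
\newcommand{\vdc}{\vdash_{\mathrm{c}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\sl Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf A complete axiomatization of limit-average automata\\ Parts 1 and 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A limit-average automaton assigns to an infinite word the supremum of the
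upper averages of the weights along its accepting runs. We give a complete
axiomatization of these automata. It consists of the identities of regular
and $\omega$-regular languages, identities for scalars, a convexity scheme and
an Archimedean rule. An infinitary rule is unavoidable, but every inequality
that holds with a positive margin has a finite equational proof. Without
convexity, the system is complete for the inequalities that hold under all
ways of averaging. In the second part we show that the rational series over
the average multi-hemiring have a unique omega operation that computes the
behaviors of automata, and that this operation satisfies the Conway and group
identities. This answers a question of Droste, \'Esik and Kuich. For lower
averages no such operation exists.
\end{abstract}

\begin{center}{\bf\Large Part 1}\end{center}

\section{Introduction to Part 1}

A limit-average, or mean-payoff, automaton \cite{CDH} is a nondeterministic
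automaton on $\omega$-words whose transitions carry real weights. A run is
evaluated by the long-run average of its weights, and a word by the supremum
over its runs. The statement that a system meets a long-run resource
specification is an inequality between two such automata. These inequalities
are undecidable \cite{DDGRT}, and the simulation method of \cite{CDH}
establishes only some of them. Without weights, every true inequality can be
obtained by calculation, as shown in \cite{Krob91} for regular languages and in
\cite{Wagner,CLS} for $\omega$-regular languages. Droste, \'Esik and Kuich
\cite{DEK} introduced Conway and iteration hemiring-hemimodule pairs to extend
such calculations to quantitative behaviors. Their framework covers
discounting. For upper averages, where a Kleene theorem was already available
\cite{DM}, they found that the natural omega power violates the product omega
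identity. They asked whether averages can be covered by suitable Conway axioms.

In this paper we give such axioms and prove that they are complete. To the
classical identities we add identities saying that weights commute with letters
and that the weight of a finite prefix is irrelevant, and a scheme saying that
behaviors are convex in the weights. Let $t[\eps]$ be the expression obtained
from $t$ by adding $\eps$ to the weight of every letter. Our main result,
Theorem~\ref{thm-main}, states that an inequality $s\le t$ between weighted
$\omega$-regular expressions holds for upper averages iff $s\le t[\eps]$ is an
equational consequence of the axioms for every $\eps>0$. In particular, every
inequality that holds with a positive margin has a finite proof
(Corollary~\ref{cor-margin}). The same axioms are complete for every convex way
of averaging, including vanishing discounting, and convexity is exactly the
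condition under which ultimately periodic words suffice for comparing automata
(Corollary~\ref{cor-class}). In Theorem~\ref{thm-all} we show that the axioms
other than convexity are complete for the inequalities valid under all ways of
averaging.

The closest earlier result in method is the algorithm of Colcombet and Daviaud
\cite{CD} for the approximate comparison of distance automata on finite words.
Like ours, their proof uses Simon's factorization forests \cite{Simon} and
convexity, but it does not give axioms. It is shown in \cite{HKMS} that the
infimum of an upper average automaton is approached by ultimately periodic
words. Archimedean rules are familiar from quantitative equational logic
\cite{MPP}. Axioms for other distances, including discounted ones, were given in
\cite{LFT,Roz}. We know of no earlier complete axiomatization of limit-average
automata.

In the second part we use the completeness theorem to construct the iteration
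hemiring-hemimodule pair asked for in \cite{DEK}.

\section{Means and weighted languages}

We assume the basic facts on B\"uchi automata and $\omega$-regular languages.

\begin{deff}
A \emph{mean} is a real-valued function $\val$ on the bounded real sequences
$\alpha=(\alpha_1,\alpha_2,\ldots)$ such that
\begin{itemize}
\item[{\rm(M1)}] $\val(\alpha)\le\val(\beta)$ whenever the sums
$\sum_{i\in J}(\alpha_i-\beta_i)$, taken over the finite intervals $J$, are
bounded from above;
\item[{\rm(M2)}] $\val(0)=0$, and $\val(\alpha+c)=\val(\alpha)+c$ for every
constant $c$.
\end{itemize}
A mean is \emph{convex} if
$\val((\alpha+\beta)/2)\le\max\{\val(\alpha),\val(\beta)\}$ for all
$\alpha,\beta$.
\end{deff}

By (M1), deleting a finite prefix does not change the value of a sequence. By
(M1) and (M2), the value of an ultimately periodic sequence is the average of
its period, and $\val$ is continuous with respect to uniform convergence.

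\begin{expl}\label{ex-means}
{\rm The \emph{upper average}, the \emph{upper Abel mean} and the \emph{upper
Banach mean},
\[
\limsup_{n\to\infty}\frac1n\sum_{i=1}^n\alpha_i,\qquad
\limsup_{\lambda\uparrow1}\,(1-\lambda)\sum_{i\ge1}\lambda^{i-1}\alpha_i,\qquad
\limsup_{n\to\infty}\,\sup_m\frac1n\sum_{i=m+1}^{m+n}\alpha_i,
\]
are convex means. The \emph{lower average}
$\liminf_n\frac1n\sum_{i\le n}\alpha_i$ is a mean that is not convex.}
\end{expl}

Let $\Sigma$ be a finite alphabet and let $\Gamma=\Sigma\times\R$. We write a
word over $\Gamma$ as a pair $(w,\alpha)$, where $w$ is its \emph{underlying
word} over $\Sigma$ and $\alpha$ is its sequence of \emph{weights}. Regular and
$\omega$-regular languages over $\Gamma$ are always understood to use finitely
many letters, and regular languages consist of nonempty words. Given a mean, the
\emph{behavior} of an $\omega$-regular $U\subseteq\Gamma^\omega$ is the series
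\[
\beh{U}(w)=\sup\{\val(\alpha):(w,\alpha)\in U\}\qquad(w\in\Sigma^\omega),
\]
where $\sup\emptyset=-\infty$. A weighted B\"uchi automaton over $\Sigma$ is an
ordinary B\"uchi automaton over $\Gamma$, so these series are exactly the
behaviors of weighted B\"uchi automata. The automata of \cite{CDH} form the
special case in which every state is repeated. When $K\subseteq\Gamma^+$ is
regular, we have
\begin{equation}\label{eq-action}
\beh{KU}(w)=\sup\{\beh{U}(w'):w=uw',\ u\text{ underlies a word of }K\}.
\end{equation}

\section{Average pairs}

Recall from \cite{DEK} that a hemiring is a semiring that need not have a
multiplicative unit, and that a hemiring-hemimodule pair $(H,V)$ consists of a
hemiring $H$ acting on a commutative monoid $V$. We consider pairs with
operations $^+:H\to H$ and $^\omega:H\to V$. We write $x^*y$ for $x^+y+y$,
similarly $yx^*$ and $x^*v$, and we write $x\le y$ for $x+y=y$. The regular and
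$\omega$-regular languages over an alphabet form such a pair.

\begin{deff}
An \emph{average pair} is a pair $(H,V,{}^+,{}^\omega)$ with a \emph{scalar}
operation $x\mapsto\sca{c}x$ on $H$ for each $c\in\R$, satisfying the following
identities.
\begin{itemize}
\item[{\rm(A1)}] All identities $f=g$, where $f,g$ are terms without scalars in
variables of sort $H$ that denote the same language when the variables are read
as distinct letters.
\item[{\rm(A2)}] For $x,y\in H$ and $c,d\in\R$,
\begin{gather*}
\sca{0}x=x,\qquad \sca{c}0=0,\qquad \sca{c}\sca{d}x=\sca{c+d}x,\qquad
\sca{c}(x+y)=\sca{c}x+\sca{c}y,\\
\sca{c}x+\sca{d}x=\sca{\max\{c,d\}}x,\qquad
\sca{c}(xy)=(\sca{c}x)y=x(\sca{c}y).
\end{gather*}
\item[{\rm(A3)}] For $x\in H$, $v\in V$ and $c\in\R$,
\[
(\sca{c}x)v=xv,\qquad(\sca{c}x)^+v=x^+v.
\]
\end{itemize}
An average pair is \emph{convex} if it also satisfies
\begin{itemize}
\item[{\rm(A4)}] for every term $f(x_1,\ldots,x_n)$ of sort $V$ without scalars,
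and all reals $c_i,d_i$,
\[
f\bigl(\sca{\tfrac{c_1+d_1}2}x_1,\ldots,\sca{\tfrac{c_n+d_n}2}x_n\bigr)\le
f(\sca{c_1}x_1,\ldots,\sca{c_n}x_n)+f(\sca{d_1}x_1,\ldots,\sca{d_n}x_n).
\]
\end{itemize}
\end{deff}

The set (A1) is decidable and contains the Conway and group identities of
\cite{DEK}. It implies that terms without scalars are monotone. In
Proposition~\ref{prop-explicit} we replace it by an explicit list of axioms. A
typical instance of (A4) is
\[
(x+y)^\omega\le(\sca{1}x+\sca{-1}y)^\omega+(\sca{-1}x+\sca{1}y)^\omega .
\]
We write $\vdash$ for derivability in equational logic from the pair axioms and
(A1)--(A3), and $\vdc$ when (A4) may also be used.

A \emph{closed term} is built from the letters of $\Sigma$, regarded as constants
of sort $H$. An \emph{expression} is a closed term of sort $V$. Each closed term
$t$ denotes a language $L(t)$ over $\Gamma$: we put $L(a)=\{(a,0)\}$, and we let
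$\sca{c}$ add $c$ to the first weight of each word. All regular and
$\omega$-regular languages over $\Gamma$ arise in this way. The behavior of an
expression is $\beh{t}=\beh{L(t)}$. We let $t[c]$ be the result of replacing
each letter $a$ in $t$ by $\sca{c}a$. Then $L(t[c])$ is obtained from $L(t)$ by
adding $c$ to all weights, so that $\beh{t[c]}=\beh{t}+c$.

\begin{prop}\label{prop-sound}
Suppose that $s,t$ are expressions. If $\vdash s\le t$, then
$\beh{s}\le\beh{t}$ for every mean. If $\vdc s\le t$, then $\beh{s}\le\beh{t}$
for every convex mean.
\end{prop}

\pf Fix a mean. For regular $K,K'\subseteq\Gamma^+$, write $K\preceq K'$ if there
is a constant $C$ with the following property. For each $(u,\alpha)\in K$ there
is $(u,\beta)\in K'$ such that the sum of the $\alpha_i-\beta_i$ is at most $0$
over all positions, and at most $C$ over every interval of positions. For
$\omega$-regular $U,U'$, write $U\preceq U'$ if $\beh{U}\le\beh{U'}$. Both
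relations are preorders.

An interval in a concatenation of words consists of whole factors and at most two
incomplete ones. Hence sum, product, plus and the scalars are monotone, and by
(M1) so is omega. The action is monotone by (\ref{eq-action}). We may therefore
identify languages that are below each other, and the order $\le$ of the
quotient is induced by $\preceq$.

The identities (A1) already hold for languages. So do those of (A2), except for
the one involving the maximum and the one involving $x(\sca{c}y)$. These hold in
the quotient, with $C=0$ and $C=|c|$, respectively. The identities (A3) follow
from (\ref{eq-action}). Finally, a word in the left side of (A4) is a
concatenation of factors, each from some $\sca{(c_i+d_i)/2}x_i$. Using
$\sca{c_i}$ throughout, or $\sca{d_i}$ throughout, we get two words in the right
side with the same underlying word. The midpoint of their weight sequences is the
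original one. Thus (A4) holds when the mean is convex. \eop

The next two lemmas describe the derivations that we will need.

\begin{lem}\label{lem-lang}
Suppose that $s,t$ are closed terms of the same sort. If $L(s)\subseteq L(t)$,
then $\vdash s\le t$. Hence $L(s)=L(t)$ implies $\vdash s=t$.
\end{lem}

\pf Call a term \emph{flat} if it is built from terms $\sca{c}a$, $a\in\Sigma$,
without further scalars. For flat terms, the claim is a substitution instance of
(A1). We have $a=\sca{0}a$. When $r$ is flat, $\sca{c}r$ can be made flat by
induction on $r$, using (A2) and
$\sca{c}(x^+)=\sca{c}x+(\sca{c}x)x^+$. None of these steps changes the language
denoted. So each closed term is derivably equal to a flat term with the same
language. \eop

\begin{lem}\label{lem-prefix}
Suppose that $r,r'$ are closed terms of sort $H$ such that $L(r)$ and $L(r')$
have the same underlying words. Then $\vdash rv=r'v$ for every expression $v$.
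\end{lem}

\pf Take a finite automaton for $L(r)$. It suffices to show that, in the term
$rv$, we may change the label of one transition from $(a,c)$ to $(a,0)$. Indeed,
changing all transitions in this way leads from $L(r)$ and from $L(r')$ to the
same language.

Split the successful paths at the occurrences of the chosen transition. By
Lemma~\ref{lem-lang},
\[
\vdash r=r_0+r_1\bigl((\sca{c}a)r_2\bigr)^*(\sca{c}a)r_3,
\]
where the $r_i$ describe paths avoiding the transition and do not depend on $c$.
If $r_1$, $r_2$ or $r_3$ has to include the empty path, we multiply out. By (A2),
$(\sca{c}a)r_2=\sca{c}(ar_2)$. Hence (A3) removes $\sca{c}$ from both places in
$rv$. \eop

We now relate (A1) to the iteration hemiring-hemimodule pairs of \cite{DEK}. Such
a pair satisfies
\[
(x+y)^\omega=(x^*y)^*x^\omega+(x^*y)^\omega,\qquad(xy)^\omega=x(yx)^\omega,
\qquad xx^\omega=x^\omega,\qquad(x^n)^\omega=x^\omega .
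\]
The last identity is the omega group identity of the cyclic group of order $n$,
with $x$ assigned to a generator and $0$ to the other elements. The \emph{Ramsey
rule} is the family of implications
\[
x^+\le y_1+\cdots+y_k\quad\Longrightarrow\quad
x^\omega\le x^*(y_1^\omega+\cdots+y_k^\omega).
\]
It holds in the quotient constructed in Proposition~\ref{prop-sound}. To see
this, take a word in $x^\omega$, color each pair of its cut points by an index
$i$ such that a word of $y_i$ dominates the factor between them, and apply
Ramsey's theorem. The following proof is an algebraic form of B\"uchi's argument
\cite{Buchi}.

\begin{prop}\label{prop-explicit}
Every iteration hemiring-hemimodule pair that satisfies $x+x=x$ in $H$ and the
Ramsey rule satisfies {\rm(A1)}.
\end{prop}

\pf Assign values in $H$ to a finite set $X$ of variables. By
\cite[Theorem 6.5]{DEK}, which rests on \cite{Krob91}, the regular languages in
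$X^+$ form the free idempotent iteration hemiring. This proves (A1) for sort $H$
and lets us write regular languages for their values in $H$. The sum omega
identity shows that omega is monotone and, taking $y=x$, that
$(x^+)^\omega\le x^\omega$ and $x^+x^\omega\le x^\omega$. Each term of sort $V$
equals a finite sum of terms $KL^\omega$. So it suffices to show that an
inclusion of languages $KL^\omega\subseteq\bigcup_jK_jL_j^\omega$ implies the
corresponding inequality in $V$.

Let $\psi$ be a morphism from $X^*$ to a finite monoid that recognizes the set
containing only the empty word, as well as $KL^*$, $L^+$ and all $K_jL_j^*$ and
$L_j^+$. Call two nonempty words equivalent if their factorizations $v_1v_2$ give
the same set of pairs $(\psi(v_1),\psi(v_2))$. This is a congruence of finite
index refining $\psi$. Apply the Ramsey rule to the classes $B\subseteq L^+$. For
some $n$, $B^n$ lies in an idempotent class $E\subseteq L^+$, and
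$B^\omega=(B^n)^\omega\le E^\omega$. Hence $KL^\omega\le\sum AE^\omega$, where
$A$ ranges over the classes in $KL^*$ and $E$ over the idempotent classes in
$L^+$.

Fix $A,E$ and take $u\in A$, $v\in E$. Then $uv^\omega\in K_jL_j^\omega$ for some
$j$. So we can write $v=v_1v_2$, with $v_1$ nonempty, in such a way that
$uv^mv_1\in K_jL_j^*$ and $v_2v^nv_1\in L_j^+$ for some $m,n\ge1$. Let
$C_i=\psi^{-1}(\psi(v_i))$, and omit $C_2$ below if $v_2$ is empty. Then
$E\subseteq C_1C_2$, $AEC_1\subseteq K_jL_j^*$ and $C_2EC_1\subseteq L_j^+$.
Therefore, in $V$,
\[
AE^\omega=AE(EE)^\omega\le AE(C_1C_2E)^\omega=AEC_1(C_2EC_1)^\omega
\le K_jL_j^*(L_j^+)^\omega\le K_jL_j^\omega .
\]
\eop

Thus the results below remain true if (A1) is replaced by the axioms of
idempotent iteration pairs together with the Ramsey rule.

\section{Covering a word by idempotent factors}

Let $\eta:\Delta^+\to S$ be a morphism to a finite semigroup. A \emph{frame} is a
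word with a factorization $gzh$ into nonempty words such that
$\eta(g)=\eta(z)=\eta(h)$ is idempotent. We call $z$ the \emph{core} of the
frame. In this section we show that every word of a suitable length is almost
covered by cores.

Recall Simon's theorem \cite{Simon}. There is an integer $b$, depending only on
$S$, such that every word has a factorization tree of height at most $b$ of the
following kind. The leaves are letters, and each inner node is the concatenation
of its children. If a node has more than two children, then they all have the
same image under $\eta$, and this image is idempotent. Our first lemma is a
version of a theorem of Brown \cite{Brown}.

\begin{lem}\label{lem-frame}
For every $\delta>0$ there is an integer $R\ge2$, depending only on $S$ and
$\delta$, such that every word of length $R$ contains a frame $gzh$ with
$|gh|\le\delta|z|/2$.
\end{lem}

\pf Define $k_0=1$ and $k_{j+1}=(2+\lceil4k_j/\delta\rceil)k_j$, and let
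$R=k_b+1$. In a factorization tree of a word of length $R$, call a node of height
$j$ \emph{long} if its length exceeds $k_j$. The root is long and the leaves are
not. Take a long node of least height $j+1$. Its children have length at most
$k_j$, so there are more than $2+4k_j/\delta$ of them. Let $g$ be the first
child, $h$ the last, and $z$ the concatenation of the others. Then $gzh$ is a
frame, $|gh|\le2k_j$ and $|z|\ge4k_j/\delta$. \eop

\begin{lem}\label{lem-cover}
For every $\delta>0$ there is an integer $M$ such that every word of length $M$
contains pairwise disjoint frames whose cores cover all but at most $\delta M$
positions.
\end{lem}

\pf Take $R$ from Lemma~\ref{lem-frame}. We show by induction on $n$ that every
word of length $R^n$ contains disjoint frames $gzh$ with $|gh|\le\delta|z|/2$,
such that at most $(R-1)^n$ positions lie outside these frames. This is clear for
$n=0$. When $n>0$, cut the word into $R$ pieces of length $R^{n-1}$, and regard
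the pieces as letters. Since they have equal length, Lemma~\ref{lem-frame} gives
a frame as required that consists of whole pieces. Apply the induction hypothesis
to each of the at most $R-1$ other pieces.

Now let $M=R^n$, where $(1-1/R)^n\le\delta/2$. At most $\delta M/2$ positions lie
outside the frames, and at most $\delta M/2$ lie in a frame but not in its core.
\eop

\section{Simulating a run by an average of runs}\label{sec-sim}

Throughout this section, $U,U'\subseteq\Gamma^\omega$ are $\omega$-regular and
$\eps>0$. We show that an inequality between behaviors has a witness which can be
checked on blocks of a fixed length.

\begin{deff}
We say that $U'$ \emph{$(M,N,\eps)$-simulates} $U$ if for every
$(w,\alpha)\in U$ there are $(w,\beta^1),\ldots,(w,\beta^N)\in U'$ and $m\ge1$
such that
\[
\sum_{i\in J}\alpha_i\ \le\ \eps M+\frac1N\sum_{j=1}^N\sum_{i\in J}\beta^j_i
\]
for each of the intervals $J=\{m+kM+1,\ldots,m+(k+1)M\}$, $k\ge0$.
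\end{deff}

Let $\cA$ be a B\"uchi automaton for $U$ over a finite alphabet
$\Delta\subseteq\Gamma$. From a B\"uchi automaton for $U'$ we construct a
weighted B\"uchi automaton $\cB$ over $\Delta$, with the same states, initial
states and repeated states. For each transition from $p$ to $q$ with label
$(a,d)$ and each $(a,c)\in\Delta$, it has an edge from $p$ to $q$ with label
$(a,c)$ and weight $d-c$. Thus the weight sequences of the accepting runs of
$\cB$ on $(w,\alpha)$ are exactly the sequences $\beta-\alpha$ with
$(w,\beta)\in U'$. Let $E$ be the number of edges of $\cB$, and let $W>0$ bound
the absolute values of their weights. The weight of a path is the sum of the
weights of its edges.

The \emph{type} $\eta(u)$ of a word $u\in\Delta^+$ records, for both $\cA$ and
$\cB$, the pairs of states joined by a path on $u$, and the pairs joined by a
path on $u$ that enters a repeated state. The types form a finite semigroup and
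$\eta$ is a morphism. For a type $e$ and states of $\cB$, we denote the two
relations by $p\to_eq$ and $p\Rightarrow_eq$. Replacing disjoint factors of an
$\omega$-word by factors of the same type does not affect membership in $U$.

Fix $0<\delta<1$ with $\delta W\le\eps/2$, and take $M$ from
Lemma~\ref{lem-cover}. To \emph{mark} an $\omega$-word over $\Delta$ means to cut
it into consecutive \emph{blocks} of length $M$ and to choose frames in each
block as in that lemma.

\begin{lem}\label{lem-short}
Suppose that $gzh$ is a frame and $\pi$ is a path of $\cB$ on $gz^mh$, where
$m\ge1$. Then there is a path on $gzh$ with the same end states whose weight on
$z$ is at least $1/m$ times the weight of $\pi$ on $z^m$. It can be chosen to
enter a repeated state if $\pi$ does.
\end{lem}

\pf Keep the part of $\pi$ on a copy of $z$ where its weight is largest. The word
before this copy has the type of $g$, and the word after it has the type of $h$.
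Replace the other two parts of $\pi$ by corresponding paths on $g$ and $h$. \eop

\begin{thm}\label{thm-sim}
Suppose that, for some mean, $\val(\alpha)\le\beh{U'}(w)$ holds for every
ultimately periodic word $(w,\alpha)\in U$. Then $U'$ $(M,N,\eps)$-simulates $U$
whenever $(E+2)W/N\le\eps/2$.
\end{thm}

\pf Let $\xi\in U$. By Ramsey's theorem, we can write $\xi=u_0u_1u_2\cdots$ with
nonempty factors, where $u_1,u_2,\ldots$ have the same idempotent type $e$ and
$\eta(u_0)e=\eta(u_0)$. Mark the word $u_1u_2\cdots$. Its frames need not respect
the factorization. We will find $N$ accepting runs of $\cB$ on $\xi$ whose
average weight on each block is at least $-\eps M$. This proves the theorem, with
$m=|u_0|$.

Call a state $p$ of $\cB$ \emph{reachable} if a path on $u_0$ leads to it from an
initial state, and \emph{good} if, in addition, $p\Rightarrow_ep$. Call a path
from $p$ to $q$ on a word of type $e$ \emph{recurrent} if $p$ is reachable and
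$q\Rightarrow_ep$.

Fix $n\ge1$ and let $u=u_1\cdots u_n$. The \emph{cut states} of a path on $u$ are
its $n+1$ states at the ends of the factors $u_i$. Let $\cR$ be the finite set of
recurrent paths on $u$. Since $e^2=e$ and $\eta(u_0)e=\eta(u_0)$, all cut states
of a path in $\cR$ are good. Let $z_1,\ldots,z_k$ be the cores of the chosen
frames that lie inside $u$, and let $\wt_i(\rho)$ be the weight of a path $\rho$
on $z_i$.

\medskip
{\em Claim 1. For all positive integers $m_1,\ldots,m_k$ there is $\rho\in\cR$
with $\sum_im_i\wt_i(\rho)\ge-W|u|$.}

Let $\hat u$ be obtained from $u$ by replacing each $z_i$ by $z_i^{m_i}$. It has
type $e$, so that $(w,\alpha)=u_0\hat u^\omega$ is an ultimately periodic word in
$U$.

Suppose that every recurrent path on $\hat u$ has negative weight. There are
finitely many such paths, so for some $\theta>0$ their weights are at most
$-\theta$. Consider an accepting run of $\cB$ on $u_0\hat u^\omega$. From some
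point on, each state that it takes between two copies of $\hat u$ is taken there
infinitely often. Such states are reachable, and any two of them are related by
$\Rightarrow_e$. Hence the run eventually follows a recurrent path on every copy
of $\hat u$. By (M1) and (M2), every $(w,\beta)\in U'$ therefore satisfies
$\val(\beta)\le\val(\alpha)-\theta/|\hat u|$. This contradicts the assumption of
the theorem.

So some recurrent path on $\hat u$ has nonnegative weight. Its weight outside the
factors $z_i^{m_i}$ is at most $W|u|$, and thus its total weight on these factors
is at least $-W|u|$. Applying Lemma~\ref{lem-short} to each frame, we obtain the
required path $\rho$.

\medskip
{\em Claim 2. There is a probability distribution on $\cR$ under which each
$\wt_i$ has nonnegative expectation.}

Apply Claim 1 to large multiples of $(m_1,\ldots,m_k)$. Since $\cR$ is finite, we
obtain
\[
\max_{\rho\in\cR}\sum_im_i\wt_i(\rho)\ge0 .
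\]
By homogeneity and continuity, this holds for all nonnegative reals $m_i$. The
claim now follows from the minimax theorem for matrix games. (When $k=0$, we only
need that $\cR$ is nonempty, which is part of Claim 1.)

\medskip
{\em Claim 3. There are $N$ paths on $u$, all of whose cut states are good, whose
average weight on each $z_i$ is at least $-|z_i|EW/N$.}

Unfold $\cB$ along $u$ into an acyclic network, with a copy of the states for
each position, and add a source and a sink. Put on each edge $N$ times the
probability that a random path from Claim 2 uses it. This is a flow of value $N$.
By the integrality theorem for flows \cite{Schrijver}, there is an integer flow
of value $N$ obtained by rounding the value on each edge up or down. It
decomposes into $N$ paths. They only use edges of positive probability, so their
cut states are good. At each position there are at most $E$ edges, and the flow
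on each has changed by less than $1$. Hence at each position the average weight
of the $N$ paths differs from the expected weight by at most $EW/N$. This proves
the claim.

\medskip
A tuple of paths as in Claim 3 for $n+1$ restricts to such a tuple for $n$. By
K\"onig's lemma, there are infinite paths $\rho^1,\ldots,\rho^N$ on
$u_1u_2\cdots$ whose cut states are good and whose average weight on every chosen
core $z$ is at least $-|z|EW/N$.

It remains to make these paths accepting. If $p$ is good and $p\to_eq$, then
$p\Rightarrow_eq$, since $e^2=e$. For each $j$ and each $i\equiv j\pmod N$, we
may therefore replace the part of $\rho^j$ on $u_i$ by a path with the same end
states that enters a repeated state. At each position only one of the $N$ paths
is affected, so the average weight there changes by at most $2W/N$. Since good
states are reachable, the new paths extend to accepting runs on $\xi$. Their
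average weight on each block is at least
\[
-M\frac{EW}{N}-\delta MW-M\frac{2W}{N}\ \ge\ -\eps M .
\]
\eop

Under a stronger assumption, a single run suffices.

\begin{thm}\label{thm-sim1}
Suppose that $\beh{U}\le\beh{U'}$ for every mean. Then $U'$
$(M,1,\eps)$-simulates $U$.
\end{thm}

\pf Mark a word $\xi\in U$, and let $z_1,z_2,\ldots$ be the chosen cores from left
to right. Successively replace each $z_i$ by $z_i^{m_i}$, where $m_i\ge1$ is at
least $i$ times the length of the word that now precedes it. The resulting word
$(w,\alpha)$ is in $U$. Write $\ell$ for the lower average, and define
\begin{equation}\label{eq-mean}
\val(\beta)=\ell(\beta-\alpha)-\ell(-\alpha).
\end{equation}
This is a mean. By assumption there is $(w,\beta)\in U'$ with
$\val(\beta)>\val(\alpha)-\eps/4$, that is, with $\ell(\beta-\alpha)>-\eps/4$.

Consider the corresponding accepting run of $\cB$ at the end of $z_i^{m_i}$. The
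part preceding this factor has length at most $m_i/i$. Hence, for all large $i$,
the weight of the run on $z_i^{m_i}$ is at least $-\eps m_i|z_i|/2$. Applying
Lemma~\ref{lem-short} to every frame, we get an accepting run on $\xi$ whose
weight on $z_i$ is at least $-\eps|z_i|/2$ for all large $i$. On all but finitely
many blocks, its weight is at least $-\eps M/2-\delta MW\ge-\eps M$. \eop

\section{Completeness}

We first turn simulations into derivations.

\begin{lem}\label{lem-derive}
Suppose that $s,t$ are expressions, $N$ is a power of $2$, and $L(t)$
$(M,N,\eps)$-simulates $L(s)$. Then $\vdc s\le t[\eps]$. If $N=1$, then
$\vdash s\le t[\eps]$.
\end{lem}

\pf Let $\Theta$ be the finite set of tuples $(a,c_0,\ldots,c_N)$ such that each
$(a,c_j)$ occurs in $L(s)$ or $L(t)$. Let $p_j$ be the projection taking such a
tuple to $(a,c_j)$. For $\lambda\in\Theta^M$, let $w_\lambda\in\Sigma^M$ be its
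underlying word, and let $c_j(\lambda)$ be the sum of the weights of
$p_j(\lambda)$. Define $\Lambda$ as the set of those $\lambda\in\Theta^M$ for
which
\begin{equation}\label{eq-block}
c_0(\lambda)\le\frac1N\sum_{j=1}^N\bigl(c_j(\lambda)+\eps M\bigr).
\end{equation}
Let $P$ consist of the words $\zeta\in\Theta^+\Lambda^\omega$ such that
$p_0(\zeta)\in L(s)$ and $p_j(\zeta)\in L(t)$ for $1\le j\le N$. By assumption,
$p_0(P)=L(s)$.

Take a B\"uchi automaton checking the conditions on the projections. For each
state $q$, let $K_q\subseteq\Theta^+$ be the set of words leading from an initial
state to $q$, and let $F_q$ be the set of sequences of elements of $\Lambda$
accepted from $q$. Then $P=\bigcup_qK_qF_q$, and $F_q$ is $\omega$-regular over
the alphabet $\Lambda$. Choose a term $f_q(x_\lambda)_{\lambda\in\Lambda}$
without scalars that denotes $F_q$. Choose closed terms $r_{q,j}$ with
$L(r_{q,j})=p_j(K_q)$.

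By (A2), a product $(\sca{d_1}a_1)\cdots(\sca{d_M}a_M)$ is derivably equal to
$\sca{d_1+\cdots+d_M}(a_1\cdots a_M)$. Together with Lemma~\ref{lem-lang}, this
gives
\begin{align}
&\vdash s=\sum_qr_{q,0}\,f_q\bigl(\sca{c_0(\lambda)}w_\lambda\bigr)_\lambda,
\label{eq-s}\\
&\vdash r_{q,j}[\eps]\,f_q\bigl(\sca{c_j(\lambda)+\eps M}w_\lambda\bigr)_\lambda
\le t[\eps]\qquad(1\le j\le N).\label{eq-t}
\end{align}
By (\ref{eq-block}), (A2) and the monotonicity of $f_q$, followed by $\log_2N$
rounds of (A4),
\begin{equation}\label{eq-conv}
\vdc f_q\bigl(\sca{c_0(\lambda)}w_\lambda\bigr)_\lambda\le
\sum_{j=1}^Nf_q\bigl(\sca{c_j(\lambda)+\eps M}w_\lambda\bigr)_\lambda .
\end{equation}
Substitute (\ref{eq-conv}) into (\ref{eq-s}). By Lemma~\ref{lem-prefix}, we may
replace $r_{q,0}$ by $r_{q,j}[\eps]$ in front of the $j$th summand. Now
(\ref{eq-t}) yields $\vdc s\le t[\eps]$. When $N=1$, (A4) has not been used.
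\eop

\begin{thm}\label{thm-main}
Suppose that $\val$ is a convex mean, such as the upper average. The following
are equivalent for expressions $s,t$.
\begin{itemize}
\item[{\rm(i)}] $\beh{s}\le\beh{t}$.
\item[{\rm(ii)}] $\val(\alpha)\le\beh{t}(w)$ for every ultimately periodic word
$(w,\alpha)\in L(s)$.
\item[{\rm(iii)}] $\vdc s\le t[\eps]$ for every $\eps>0$.
\end{itemize}
\end{thm}

\pf Clearly (i) implies (ii). By Theorem~\ref{thm-sim}, with $N$ a sufficiently
large power of $2$, and by Lemma~\ref{lem-derive}, (ii) implies (iii). If (iii)
holds, then Proposition~\ref{prop-sound} gives $\beh{s}\le\beh{t}+\eps$ for all
$\eps>0$, and (i) follows. \eop

Thus (A1)--(A4) form a sound and complete system together with the
\emph{Archimedean rule}
\[
\text{from}\quad s\le t[\eps]\quad\text{for all }\eps>0\quad\text{infer}\quad
s\le t .
\]
The rule is needed at most once for each inequality, as the last step.

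\begin{cor}\label{cor-margin}
For a convex mean, the numbers $c$ with $\beh{s}\le\beh{t}+c$ and the numbers $c$
with $\vdc s\le t[c]$ have the same infimum. In particular, if
$\beh{s}+\eps\le\beh{t}$ for some $\eps>0$, then $\vdc s\le t$.
\end{cor}

\pf Apply Theorem~\ref{thm-main} to $s$ and $t[c]$, noting that
$\vdash t[c][\eps]=t[c+\eps]$. For the last statement take $c=-\eps$. \eop

The next two results identify the role of the convexity scheme.

\begin{thm}\label{thm-all}
For expressions $s,t$, the inequality $\beh{s}\le\beh{t}$ holds for every mean
iff $\vdash s\le t[\eps]$ for every $\eps>0$.
\end{thm}

\pf Combine Theorem~\ref{thm-sim1}, Lemma~\ref{lem-derive} and
Proposition~\ref{prop-sound}. \eop

\begin{cor}\label{cor-class}
The following are equivalent for a mean $\val$, where expressions range over all
finite alphabets.
\begin{itemize}
\item[{\rm(i)}] $\val$ is convex.
\item[{\rm(ii)}] The same inequalities $\beh{s}\le\beh{t}$ hold for $\val$ as for
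the upper average.
\item[{\rm(iii)}] Every inequality $\beh{s}\le\beh{t}$ that holds on the
ultimately periodic words holds on all $\omega$-words.
\end{itemize}
\end{cor}

\pf By Theorem~\ref{thm-main}, (i) implies (ii) and (iii). Conversely, let
$Y\subseteq\R$ be finite. Take an alphabet of letters $a_{c,d}$, for $c,d\in Y$,
and consider
\[
\Bigl(\sum_{c,d}\sca{\tfrac{c+d}2}a_{c,d}\Bigr)^\omega\le
\Bigl(\sum_{c,d}\sca{c}a_{c,d}\Bigr)^\omega+
\Bigl(\sum_{c,d}\sca{d}a_{c,d}\Bigr)^\omega .
\]
This holds for the upper average, and for every mean it holds on the ultimately
periodic words. So either of (ii) and (iii) makes it true for $\val$. This is the
convexity of $\val$ on sequences with finitely many values. The general case
follows by uniform approximation. \eop

In particular, the outcome of comparing two automata is the same for the three
convex means of Example~\ref{ex-means}, although these means may give different
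values to individual words.

\bigskip
\begin{center}{\bf\Large Part 2}\end{center}

\section{Introduction to Part 2}

The average multi-hemiring of \cite{DEK} gives a hemiring of series on finite
words, in which the coefficient of a word is an average weight. Such a series does
not record how the weight is distributed along the word, whereas the upper
average of a run depends on the averages at all positions. The omega power of
\cite{DEK} inspects only the ends of the factors, and the product omega identity
then fails \cite[Example 13.10]{DEK}. In Theorem~\ref{thm-conway} we show that,
for rational series, the missing information does not affect the behavior. This
gives the desired Conway structure. We then deduce that the Archimedean rule
cannot be replaced by effective finitary rules (Corollary~\ref{cor-re}), and we
show that the analogue of Theorem~\ref{thm-conway} fails for lower averages
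(Theorem~\ref{thm-lower}).

\section{The average multi-hemiring}

Recall from \cite[Section 13]{DEK} that the series
$r:\Sigma^+\to\R\cup\{-\infty\}$ form a hemiring, with pointwise maximum as sum
and with product
\[
(rr')(w)=\max_{w=uu'}\frac{|u|\,r(u)+|u'|\,r'(u')}{|w|}.
\]
The plus operation is $r^+=\sum_{n\ge1}r^n$. The action on a series $v$ on
$\Sigma^\omega$ is
\[
(rv)(w)=\sup\{v(w'):w=uw',\ r(u)\ne-\infty\}.
\]
We allow negative weights, but not the weight $+\infty$. Let $H$ be the hemiring
of \emph{rational} series, generated by the series supported on one letter using
sum, product and plus. Given a mean, let $V$ be the set of behaviors $\beh{U}$ of
$\omega$-regular languages $U\subseteq\Gamma^\omega$.

For a regular $K\subseteq\Gamma^+$, let $\beh{K}(u)$ be the largest average of
$\alpha$ with $(u,\alpha)\in K$, or $-\infty$ if there is no such word. The maps
$K\mapsto\beh{K}$ and $U\mapsto\beh{U}$ are onto $H$ and $V$. They preserve sum,
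product and plus, and by (\ref{eq-action}) they preserve the action.

Once an omega operation $H\to V$ is given, \cite[Section 12]{DEK} assigns to each
automaton an \emph{algebraic behavior}. It is a term in the entries of the
transition matrix, and when evaluated in languages it gives the language accepted
by the automaton. In particular, suppose that the first state is the only initial
and the only repeated state. Then the algebraic behavior is
\begin{equation}\label{eq-return}
(T_{11}+T_{12}T_{22}^*T_{21})^\omega ,
\end{equation}
where the $T_{ij}$ are the blocks of the transition matrix and $T_{11}$ is
$1\times1$. We call an omega operation \emph{correct} if the algebraic behavior
of every automaton equals the behavior defined by its runs.

\begin{lem}\label{lem-forced}
A correct omega operation satisfies $\beh{K}^\omega=\beh{K^\omega}$ for every
regular $K\subseteq\Gamma^+$.
\end{lem}

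\pf Take an automaton whose first state is the only initial and the only repeated
state, and in which $K$ is the set of labels of the paths of first return to this
state. It accepts $K^\omega$, and the series inside the parentheses in
(\ref{eq-return}) is $\beh{K}$. \eop

\begin{thm}\label{thm-conway}
Suppose that $\val$ is a convex mean, such as the upper average. Then there is a
unique correct omega operation $H\to V$. With this operation, $(H,V)$ satisfies
all identities {\rm(A1)}. In particular, it is an iteration hemiring-hemimodule
pair, and hence a Conway hemiring-hemimodule pair.
\end{thm}

\pf Uniqueness follows from Lemma~\ref{lem-forced}. For existence, we show that
$\beh{K}\le\beh{K'}$ implies $\beh{K^\omega}\le\beh{K'^\omega}$.

Let $(w,\alpha)\in K^\omega$ be ultimately periodic. It has finitely many distinct
suffixes, so the same suffix starts at two cut points of its factorization. Hence
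it has the form $k_0k_1^\omega$ with $k_0,k_1\in K^+$. In $k_0$ and $k_1$, replace
each factor from $K$ by a word of $K'$ with the same underlying word and at least
the same total weight. We get an ultimately periodic word
$(w,\beta)\in K'^\omega$ with $\val(\beta)\ge\val(\alpha)$. So condition (ii) of
Theorem~\ref{thm-main} holds, and $\beh{K^\omega}\le\beh{K'^\omega}$.

Thus $\beh{K}^\omega=\beh{K^\omega}$ defines an operation on $H$, and $(H,V)$
becomes a morphic image of the pair of regular and $\omega$-regular languages over
$\Gamma$. Therefore it satisfies (A1). The morphism takes the language accepted by
an automaton to its algebraic behavior in $(H,V)$, which proves correctness. \eop

\begin{remark}
{\rm For the upper average, our operation agrees with that of \cite{DEK} on
ultimately periodic words. Indeed, let $r=\beh{K}$ and let $w$ be ultimately
periodic. The value $c$ assigned to $w$ in \cite{DEK} is the supremum, over the
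words $(w,\alpha)\in K^\omega$ and their factorizations, of the upper limit of
the averages at the ends of the factors. Clearly $c\le r^\omega(w)$. For the
converse we may assume that $c\ne-\infty$. Every ultimately periodic
$(w,\alpha)\in K^\omega$ has $\val(\alpha)\le c$. Theorem~\ref{thm-main}, applied
to the words of $K^\omega$ over $w$ and the single word $(w,c^\omega)$, gives
$r^\omega(w)\le c$. By Corollary~\ref{cor-class}, $r^\omega$ is the only element
of $V$ with these values on the ultimately periodic words.}
\end{remark}

\begin{cor}\label{cor-re}
For a convex mean, the true equations between expressions with integer scalars,
over finite alphabets, do not form a recursively enumerable set.
\end{cor}

\pf Krob \cite{Krob94} proved that equality of rational series over the tropical
semiring is undecidable. Changing signs and dividing each coefficient by the
length of its word, we see that $\beh{L(r)}=\beh{L(r')}$ is undecidable for closed
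terms $r,r'$ of sort $H$ with integer scalars. Its negation is recursively
enumerable, so this relation is not.

Let $\#$ be a new letter. By Theorem~\ref{thm-conway}, $\beh{L(r)}=\beh{L(r')}$
implies $\beh{(r\#)^\omega}=\beh{(r'\#)^\omega}$. The converse follows by
evaluating both sides at the words $(u\#)^\omega$, $u\in\Sigma^+$. \eop

\section{Lower averages}

In this section, $\val$ is the lower average.

\begin{thm}\label{thm-lower}
Suppose that $\Sigma$ has at least two letters. Then there is no correct omega
operation on $H$, even if only nonnegative weights are allowed.
\end{thm}

\pf Let
\[
r=(\sca{2}a)^+b^++a^+(\sca{2}b)^+,\qquad r'=r+(\sca{1}a)^+(\sca{1}b)^+ .
\]
Since $\max\{2m,2n\}\ge m+n$, we have $\beh{L(r)}=\beh{L(r')}$. Consider
$w=a^{n_1}b^{2n_1}a^{n_2}b^{2n_2}\cdots$, where
$(n_1+\cdots+n_{i-1})/n_i\to0$. Clearly $\beh{r'^\omega}(w)\ge1$.

A word of $L(r^\omega)$ over $w$ uses one of the two summands of $r$ on each
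factor $a^{n_i}b^{2n_i}$. If it uses the first, its average at the end of the
factor is $2/3+o(1)$. If it uses the second, its average at the end of $a^{n_i}$
is $o(1)$. Thus $\beh{r^\omega}(w)\le2/3$. The theorem follows from
Lemma~\ref{lem-forced}. \eop

The axioms (A1)--(A3) are nevertheless sound for lower averages, and they are
complete for lower bounds by a constant.

\begin{cor}
Suppose that $s,t$ are expressions and all weights occurring in $L(s)$ are equal.
Then $\beh{s}\le\beh{t}$ iff $\vdash s\le t[\eps]$ for every $\eps>0$.
\end{cor}

\pf The proof of Theorem~\ref{thm-sim1} uses only the means (\ref{eq-mean}). When
$\alpha$ is constant, such a mean is the lower average. Now apply
Lemma~\ref{lem-derive} and Proposition~\ref{prop-sound}. \eop

\begin{expl}
{\rm The restriction on $s$ is necessary. The inequality
\[
(\sca{1}a+b)^\omega\le(\sca{2}a+\sca{-1}b)^\omega+
(\sca{\tfrac12}a+\sca{\tfrac12}b)^\omega
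\]
holds for lower averages, since $p\le\max\{3p-1,1/2\}$, where $p$ is the lower
frequency of $a$. Now consider the mean given by the minimum of the upper average
and $1$ plus the lower average. On a word in which $a$ has lower frequency $0$ and
upper frequency $1$, the two sides have the values $1$ and $1/2$. By
Theorem~\ref{thm-all}, the inequality does not follow from (A1)--(A3) and the
Archimedean rule.}
\end{expl}

We do not know which scheme should take the place of (A4) in a complete system
for all inequalities between lower averages.

\end{document}
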